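\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{them}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\dif{\partial}
\def\R{{\mathbb R}}
\def\ve{\varepsilon}
\def\cD{{\mathcal D}}
\def\cX{{\mathcal X}}
\def\fm{{\mathfrak m}}
\def\lt{\langle\tau\rangle_{\ve}}

\begin{document}

\title{A scalar proof of Ivrii's conjecture for operators\\ with triple effectively hyperbolic characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Nishitani's theorem that the Cauchy problem is $C^\infty$ well-posed for all lower order terms when every singular point of the characteristic set is effectively hyperbolic. Near a triple characteristic an explicit smooth time function controls the double characteristics. With this function, one scalar Carleman estimate covers simple, double and triple roots. The theorem for double characteristics is not assumed, and the bound for the loss of derivatives is improved.
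\end{abstract}

\smallskip
{\footnotesize Keywords: Ivrii's conjecture, effectively hyperbolic, triple characteristic, time function, Carleman estimate, Weyl calculus.}

\smallskip
{\footnotesize Mathematics Subject Classification 2020: Primary 35L30, Secondary 35S05.}

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq:CP}
\left\{\begin{array}{l}
Pu=D_t^mu+\sum_{j<m}\sum_{|\alpha|+j\le m}a_{j,\alpha}(t,x)D_x^\alpha D_t^ju=0,\\[6pt]
D_t^ju(0,x)=u_j(x),\quad 0\le j<m,
\end{array}\right.
\end{equation}
for $t\ge0$. Here $D=-i\dif$ and the coefficients are $C^\infty$ near the origin of $\R^{1+d}$. The principal symbol $p(t,x,\tau,\xi)$ is supposed to satisfy
\begin{equation}\label{eq:hyp}
\text{all roots $\tau$ of $p$ are real for $(t,x)$ near $(0,0)$ with $t\ge0$, and $\xi\in\R^d$.}
\end{equation}
A point where $p=0$ and $dp=0$ is called singular. The linearization of the Hamilton field $H_p$ at such a point is the Hamilton map $F_p$. The point is \emph{effectively hyperbolic} if $F_p$ has a positive eigenvalue, which we denote by $e$.

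Ivrii and Petkov \cite{IP} showed that well-posedness for all lower order terms forces every singular point to be effectively hyperbolic, and Ivrii conjectured the converse. For double roots it was established by Iwasaki \cite{Iw} and Nishitani \cite{N1}, after work of Ivrii \cite{I} and Melrose \cite{Me}. Triple roots can occur on $t=0$. They were treated by Ivrii \cite{I} when $p$ factors smoothly, by Bernardi, Bove and Petkov \cite{BBP} and Nishitani and Petkov \cite{NP1,NP2} under conditions on the discriminant, and by Nishitani \cite{N2} for coefficients depending only on $t$.

The general case is due to Nishitani \cite{N3}, and his is the only proof we know. It builds a non-classical time function from the roots of a perturbed discriminant. It then diagonalizes the B\'ezout matrix, estimates the eigenvalues and eigenvectors, and derives energy estimates for the resulting $3\times3$ system. Microlocal solution operators are glued by means of a propagation theorem for wave front sets. For double roots it refers to an adaptation of the earlier theory to the half space, for which see also \cite{N5}.

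The proof below needs none of these steps. Let $P_{sub}$ be the subprincipal symbol and put
\[
\beta=\sup|P_{sub}|/e,
\]
the supremum being over the singular points $(0,0,\tau,\xi)$ with $|(\tau,\xi)|=1$. We put $\beta=0$ if there are none.

\begin{them}\label{thm:main}
Assume \eqref{eq:hyp}, and that all singular points $(0,0,\tau,\xi)$ with $(\tau,\xi)\ne0$ are effectively hyperbolic. There is a constant $C^*$, depending only on $p$, with the following property. For any lower order terms, $\beta$ is finite. For
\[
n\ge7\beta+C^*,\qquad \ell=14\beta+2C^*
\]
there are $\delta>0$ and a neighborhood $U$ of $0\in\R^d$ such that, whenever $s\in\R$ and $t^{-n+1/2}\langle D_x\rangle^sf\in L^2((0,\delta)\times\R^d)$, the equation $Pu=f$ in $(0,\delta)\times U$ has a solution with
\[
t^{-n-1/2}\langle D_x\rangle^{-\ell+s+m-j}D_t^ju\in L^2((0,\delta)\times\R^d),\qquad 0\le j<m.
\]
\end{them}

This contains \cite[Theorem 1.1]{N3} together with the values of $n$ and $\ell$ given there. Those values are $n=12\sqrt2\,\beta+C(p)$ and, when singular points exist, a positive integer multiple of $n+2$ for $\ell$. Taking $n=12\sqrt2\,\beta+2C^*$ above gives $\ell\le n$.

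\begin{them}\label{thm:bis}
Under the same hypotheses there are $\delta>0$ and a neighborhood $U$ of $0$ such that \eqref{eq:CP} has a solution in $C^\infty([0,\delta)\times U)$ for all smooth data. A smooth solution with zero data vanishes near the origin.
\end{them}

Several ideas come from earlier work.
\begin{itemize}
\item The weight $\phi=\omega+t-\psi$ is Nishitani's \cite{N1}. Its combination with a power of $t$, its variable width, and lower bounds by $\min\{t,|t-\psi|\}$ are taken from \cite{N3}.
\item Lemma \ref{lem:double} is a quantitative variant of \cite[Proposition 1.1]{N5}.
\item Nishitani's simplified treatment of double roots \cite{N4} localizes coordinates as we do. It also exploits the fact that the weight varies essentially in one direction.
\item Microlocal Carleman estimates with time functions were developed in \cite{KW,KNW}.
\end{itemize}
The new points are the explicit time function of Lemma \ref{lem:triple} and the common scalar estimate of Section \ref{sec:est}. Apart from the Weyl calculus and Egorov's theorem we use only classical facts, stated where they are needed.

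\section{Outline of the proof of Theorem \ref{thm:main}}

By duality it suffices to prove a weighted estimate for $P^*$. We work at frequencies $|\xi|\sim1/h$ and with one factor of $p$ at a time. Such a factor, again called $p$, has degree $r\le3$ in $\tau$. If $\tau_1,\dots,\tau_r$ are its roots, set
\[
B_0=p_\tau^2-pp_{\tau\tau}=\sum_j\prod_{i\ne j}(\tau-\tau_i)^2 .
\]
Conjugation by a weight of logarithmic slope $\ve/h$ in $t$ essentially replaces $p(\tau)$ by $p(\tau+i\ve)$, and
\[
|p(\tau+i\ve)|^2-p(\tau)^2\ge\ve^2B_0 .
\]
Lower order terms have size $h$, so we want $\ve\sqrt{B_0}\gg h$.

In Section \ref{sec:psi} we prove $\sqrt{B_0}\gtrsim\min\{t,|t-\psi|\}$ with a smooth $\psi(x,\xi)$. For $p=\tau^3-a\tau+b$ the choice of $\psi$ is dictated by the equations $p_t=p_\tau=0$ of the singular points. They give $\tau=b_t/a_t$ and
\[
a-3(b_t/a_t)^2=0,
\]
and we take $t=\psi$ to be this smooth hypersurface. The slope $\ve\approx\nu h\,(t^{-1}+|t-\psi|^{-1})$ then gives $\ve\sqrt{B_0}\gtrsim\nu h$.

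Section \ref{sec:metric} sets up a calculus with small parameter $1/\nu$. In it the positivity above is ellipticity, and Section \ref{sec:est} converts it into an operator estimate. The weight contains one further factor, which makes commutators with microlocal cutoffs negligible. The microlocal estimates can therefore simply be added up, and this is done in Section \ref{sec:proof}.

\section{Construction of $\psi$}\label{sec:psi}

Write $z=(x,\xi)$ and $Z=\{(0,\xi):1/2\le|\xi|\le2\}$, and fix $z^0\in Z$. Near $(t,z)=(0,z^0)$ the principal symbol is a product of monic polynomials in $\tau$ with smooth coefficients, one for each distinct root at $(0,z^0)$. At a singular point of one factor, $F_p$ is a nonzero multiple of the Hamilton map of that factor.

In Sections \ref{sec:psi}--\ref{sec:est}, $p$ denotes one such factor, of degree $r$. We assume that its roots have sum zero. This is arranged in Section \ref{sec:micro} by a canonical transformation. Inequalities are understood for small $t\ge0$, $z$ near $z^0$ and all $\tau$. The constants in $\lesssim$ depend only on $p$.

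\subsection{Multiplicity and derivatives of $p$}

For $r\ge2$ we have $p=\tau^r-a\tau^{r-2}+\cdots$ with $2a=\sum\tau_j^2\lesssim t+|z-z^0|^2$. The coefficient of $\tau^{r-j}$ is $O(a^{j/2})$. If $r\ge3$, it follows that $(0,z^0,0)$ is singular and that the quadratic part of $p$ there is
\[
t\,\big(-e_0\tau+\text{a linear form in }(t,z-z^0)\big).
\]
Here $e_0=a_t(0,z^0)\ge0$ if $r=3$, and $e_0=0$ if $r>3$. The eigenvalues of its Hamilton map are $0$ and $\pm e_0$. Hence $r\le3$, as in \cite{IP}, and $p$ is one of
\[
\tau,\qquad \tau^2-a,\qquad \tau^3-a\tau+b .
\]
In the last case $e_0>0$ and $a\asymp t+a(0,z)$.

At a double singular point the eigenvalues of $F_p$ are purely imaginary, apart from at most one simple real pair \cite{IP,Ho1}. The computation above shows the same at triple points. So effective hyperbolicity is an open condition on the singular set in $t\ge0$, and $e$ is continuous there. In particular $\beta<\infty$.

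We use Glaeser's inequality in the following form. If $G\ge0$ and $|G''|\le K$ on $[-L,L]$, then $|G'(0)|\lesssim\sqrt{KG(0)}+G(0)/L$. It gives $|\nabla_za|\lesssim\sqrt a$.

\begin{lem}\label{lem:der}
Let $M_0=1$ if $r=2$, and $M_0=|\tau|+\sqrt a$ if $r=3$. Then
\begin{gather*}
|p_\tau|+|\nabla_zp|\lesssim\sqrt{B_0},\qquad |\nabla^2_{z,\tau}p|+|p_t|\lesssim M_0,\qquad
M_0|p_t|\lesssim\sqrt{B_0}+B_0/t .
\end{gather*}
\end{lem}

\begin{proof}
We have $p_\tau^2\le rB_0$. For $r=2$, $B_0=2\tau^2+2a$, and the rest is Glaeser's inequality for $a$.

Let $r=3$, so that $B_0=3\tau^4+a^2-6b\tau$. Put $a=a(t,z)$. On the set $0\le t'-t\le a$, $|z'-z|\le\sqrt a$ we have $|b|\lesssim a^{3/2}$. Rescale this set to unit size. Then $b/a^{3/2}$ and its third derivatives are bounded, hence so are its first and second derivatives. Thus
\begin{equation}\label{eq:b}
|b_t|+|\nabla_z^2b|\lesssim\sqrt a,\qquad|\nabla_zb|\lesssim a .
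\end{equation}
This gives the second inequality and $|\nabla_zp|\lesssim M_0^2$. The other two follow if $B_0\ge cM_0^4$.

If $B_0<cM_0^4$ with $c$ small, then $|3\tau^2-a|\le\sqrt{3B_0}$ forces $|\tau|\asymp\sqrt a\asymp M_0$. Apply Glaeser's inequality to $B_0$, in $z$ with $L=\sqrt a$, $K\lesssim a$, and in $t$ with $L=t$, $K\lesssim1$. We get
\[
|\nabla_zB_0|\lesssim\sqrt{aB_0},\qquad|\dif_tB_0|\lesssim\sqrt{B_0}+B_0/t .
\]
Now use the identity $6\tau\,\dif p=2p_\tau\,\dif p_\tau-\dif B_0$, valid for $\dif=\dif_t$ and $\dif=\nabla_z$.
\end{proof}

\begin{lem}\label{lem:reg}
If $(0,\bar z,\bar\tau)$ is not a singular point, then $B_0\ge ct$ near it for some $c>0$.
\end{lem}

\begin{proof}
We may assume that $B_0=0$ at the point. Then $p=p_\tau=0$ and $\nabla_zp=0$ there, so $p_t\ne0$. Since $|p_t|\lesssim M_0$, the root is not triple. Hence $\dif_tB_0=-p_{\tau\tau}p_t\ne0$. This derivative is positive because $B_0\ge0$ for $t\ge0$.
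\end{proof}

\subsection{Triple characteristics}

In the next two lemmas $o(1)$ refers to shrinking the neighborhood.

\begin{lem}\label{lem:triple}
Let $r=3$. There is a smooth $\psi(z)$ near $z^0$ with $|\psi|+|\nabla\psi|^2\lesssim a(0,z)$ such that, for all $e$ close enough to $e_0$,
\[
\sqrt{B_0}\ge(e/6)\min\{t,|t-\psi|\}.
\]
\end{lem}

\begin{proof}
Put $\zeta=b_t/a_t$ and $f=a-3\zeta^2$. By \eqref{eq:b}, $\zeta^2\lesssim a$. So $f=0$ and $f_t=e_0$ at $(0,z^0)$, and $f=(e_0+o(1))(t-\psi(z))$ with a smooth $\psi$. The bounds for $\psi$ follow from $|f|+|\nabla_zf|^2\lesssim a$ on $t=0$.

Suppose that $t>0$ and $y:=\sqrt{B_0}\le et/6$. Then $|p_\tau|\le\sqrt3\,y$, so $\tau=o(1)$. Also $y\le(1/6+o(1))a$. With $G=a-3\zeta\tau$ we have
\[
\dif_tB_0=2a_tG,\qquad\dif_t^2B_0=2e_0^2+o(1).
\]
Since $B_0\ge0$ at the times $t\pm y/e_0$, Taylor's formula gives $|G|\le(1+o(1))y$. (If $y=0$, then $B_0$ has an interior minimum and $G=0$.) Eliminating $\tau$ from $3\zeta\tau=a-G$ and $3\tau^2=a+p_\tau$, we find
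\[
f=\frac{ap_\tau+2aG-G^2}{a+p_\tau},\qquad
|f|\le\Big(\frac{\sqrt3+2+1/6}{1-\sqrt3/6}+o(1)\Big)y\le5.5\,y .
\]
Hence $e|t-\psi|\le6y$.
\end{proof}

\subsection{Double characteristics}

A single function $\psi$ would be enough for well-posedness. We use two in order to obtain a constant expressed by $e$ alone.

\begin{lem}\label{lem:double}
Let $r=2$, and let $(0,\bar z,0)$ be effectively hyperbolic with eigenvalue $e$. There are smooth $\psi_1(z),\psi_2(z)$ vanishing at $\bar z$ and having the same Hamilton vector $Y$ there, with the following properties. The number $\kappa=Y^2a(0,\bar z)/2\ge0$ satisfies $1-\kappa\gtrsim e^2$, and $|Y|\lesssim1/e$. With $\Psi=\min_j|t-\psi_j|$ we have, near $(0,\bar z)$ and for $t\ge0$,
\begin{equation}\label{eq:double}
2a-\frac{(Ya)^2}{1+\kappa}\ge\frac{e^2\Psi^2}{4(1-\kappa)}+\frac{1-\kappa}8(Ya)^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $Q(y)$ be the quadratic part of $a$ in $y=(t,z-\bar z)$, and $Q(y,y')$ its bilinear form. Being even, $Q$ is nonnegative everywhere.

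Eigenvectors of $F_p$ for $\pm e$ are null vectors of $\tau^2-Q$, because the Hamilton flow preserves this form. Their $\tau$-components are nonzero, since otherwise they would lie in $\ker F_p$. Write them as $(y_\pm,1)$, so that $Q(y_\pm)=1$. Put $v=y_+-y_-$ and $Y=(y_++y_-)/2$. The equation $F_p(v,0)=2e(Y,1)$ says that $Y$ has no $t$-component and that
\[
l:=Q(v,\cdot)/e=t-\psi_0(z)\quad\text{with}\quad H_{\psi_0}=Y .
\]
The parallelogram law gives $\kappa=Q(Y)=1-Q(v)/4$. By the Cauchy--Schwarz inequality,
\[
Q\ge c_0l^2,\qquad c_0=\frac{e^2}{Q(v)}=\frac{e^2}{4(1-\kappa)} .
\]
The bounds for $1-\kappa$ and $Y$ follow from this.

Choose a complement ${\mathcal N}$ of $\ker Q$, inside $\{t=0\}$ if $\ker Q\not\subset\{t=0\}$. Near $0$, the function $a$ is strictly convex on each $y+{\mathcal N}$. Let $\pi_1(y)$ be its critical point there. If $\ker Q\subset\{t=0\}$, let $\pi_2(y)$ be its critical point on $(y+{\mathcal N})\cap\{t=0\}$. Otherwise put $\pi_2=\pi_1$. Both maps are smooth, and their differential at $0$ is the projection onto $\ker Q$ along ${\mathcal N}$. Since $l$ vanishes on $\ker Q$, we can write
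\[
l(y-\pi_j(y))=(1+o(1))(t-\psi_j(z)),\qquad d\psi_j(\bar z)=d\psi_0 .
\]
Let $t\ge0$. The minimum of $a$ on $(y+{\mathcal N})\cap\{t\ge0\}$ is attained at one of the points $\pi_j(y)$. At that point $a\ge0$ and $da(y-\pi_j(y))\ge0$. Therefore
\[
a(y)\ge(1-o(1))\,Q(y-\pi_j(y))\ge(c_0-o(1))\Psi(y)^2 .
\]
Apply this at $y'=y-(1+\kappa)^{-1}(Ya)Y$, which has the same $t$. Taylor's formula gives
\[
2a-\frac{(Ya)^2}{1+\kappa}=2a(y')+\frac{1-\kappa+o(1)}{(1+\kappa)^2}(Ya)^2 .
\]
Finally $\Psi(y)\le\Psi(y')+o(1)|Ya|$, because $Y\psi_j(\bar z)=0$. This proves \eqref{eq:double}.
\end{proof}

From now on we fix $\bar z\in Z$ in a small neighborhood $V^0$ of $z^0$, which will depend only on $p$. There is at most one singular point $(0,\bar z,\bar\tau)$. We distinguish three cases.
\begin{itemize}
\item[(T)] $r=3$. We use the single function $\psi_1=\psi$ of Lemma \ref{lem:triple}.
\item[(D)] $r=2$ and there is a singular point. We use $\psi_1,\psi_2$ of Lemma \ref{lem:double}.
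\item[(R)] In the remaining cases we use no $\psi_j$.
\end{itemize}
Put $\Psi=\min_j|t-\psi_j|$, with $\Psi=\infty$ in case (R). Let $e$ be the eigenvalue at the singular point. If there is none, let $e=e_0$ in case (T) and $e=1$ in case (R). Then $e\asymp1$ uniformly in $\bar z$. By Lemmas \ref{lem:reg}--\ref{lem:double}, near $(t,z)=(0,\bar z)$,
\begin{equation}\label{eq:B0}
\sqrt{B_0}\ge(e/6)\min\{t,\Psi\}.
\end{equation}

\section{Metric $g$ and estimates of the weights}\label{sec:metric}

\subsection{The weights}

Choose orthonormal linear coordinates $z_1,\dots,z_{2d}$ centered at $\bar z$ such that $d\psi_j(\bar z)$ is a multiple of $dz_1$ and $H_{z_1}=\pm\dif_{z_2}$. The parameters $\nu\ge1$, $n\ge\nu+1$, $\eta>0$, $h>0$ are chosen in this order. Put
\[
k=\nu h,\qquad N=4(2\nu+5)/\eta^2,
\]
and let $\gamma\ge N\log(1/h)$ be arbitrary. We work where $|z_i|\le2\eta$ and $0<t\le8/N$. In particular $t\lesssim\eta^2$.

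Constants in $\lesssim$ and in symbol estimates still depend only on $p$. Each such estimate is asserted for $\eta$, and then $h$, sufficiently small. Constants written $C_\nu$ may also depend on $\nu$, $n$, $\bar z$ and the lower order terms, but not on $\eta$ or $h$. We write $o(1)$ for a quantity made arbitrarily small by taking $\eta$, and then $h$, small. Everything is uniform in $\gamma$ and in the dyadic number $T$ introduced below.

Let $\sigma=1$ if $r\le2$, and $\sigma=a(0,z)+k^{2/3}$ if $r=3$. With a small constant $c_*$ depending only on $p$, define
\begin{gather*}
\omega_0=c_*k^{1/2}\sigma^{1/4},\qquad\omega_j=\sqrt{(t-\psi_j)^2+\omega_0^2},\qquad\phi_j^\pm=\omega_j\pm(t-\psi_j),\\
W=t^{n+1/2}\,h^{N|z-\bar z|^2}\prod_j(\phi_j^+)^\nu,\\
\ve=h\gamma+h\dif_t\log W=h\gamma+\frac{h(n+1/2)}t+\sum_j\frac k{\omega_j},
\end{gather*}
where $j\ge1$ runs over the functions $\psi_j$ in use. Let $\omega$ be the minimum of $t$ and these $\omega_j$. Then $\ve\ge k/\omega$ and $k^{2/3}\lesssim\omega_0\lesssim\sigma$.

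For $r=2,3$ we have $|p(\tau+i\ve)|^2-p^2=\ve^2\mu^2$, where
\[
\mu^2=B_0+\ve^2M^2,\qquad M^2=\begin{cases}1&(r=2),\\3\tau^2+2a+\ve^2&(r=3).\end{cases}
\]
For $r=1$ we put $\mu=1$, and all statements involving $M$ are to be omitted.

For a dyadic number $T\le2/N$ consider the box $T/4\le t\le4T$, $|z_i|\le2\eta$, $\tau\in\R$. On it we use the metric
\[
g=\frac{dt^2}{\lambda^2}+\frac{d\tau^2}{\rho^2}+\frac{|dz|^2}k,\qquad\lambda=\min\{T,\omega_0\},\quad\rho=\frac k\lambda .
\]
Note that $\lambda\lesssim\omega$ and $\lambda\lesssim\sqrt k\lesssim\rho$. We write $S(\fm)=S(\fm,g)$ and $\lt=1+|\tau|+\ve$.

\begin{lem}\label{lem:size}
We have
\[
\omega+\omega_0\lesssim\mu,\qquad\rho M\lesssim\mu,\qquad\lt^{r-1}\lesssim1+\mu .
\]
Moreover $\sqrt\sigma\lesssim M$, with a constant independent of $c_*$. If $r=3$, then $\rho\lesssim M$ and $M^2\lesssim\mu+\sigma$.
\end{lem}

\begin{proof}
For $r=3$ we have $M^2\gtrsim a(0,z)+t+k^2/t^2\gtrsim\sigma$. If $\omega\ge2\omega_0$, then $\Psi\ge\omega/2$, and \eqref{eq:B0} gives $\mu\gtrsim\omega$. If $\omega<2\omega_0$, then $\mu\ge\ve M\gtrsim k\sqrt\sigma/\omega_0\asymp\omega_0$. This proves the first inequality.

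Let $r=3$. We have $\ve^2\le\mu$, $3\tau^2\le|p_\tau|+a$ and $a\lesssim\sigma+t$. Also $t\lesssim\sigma+\mu$, by \eqref{eq:B0} and $|\psi|\lesssim\sigma$. Hence $M^2\lesssim\mu+\sigma$. The bound for $\lt$ follows, and it is obvious for $r\le2$.

Finally $\rho\lesssim\ve+\rho_0$, where $\rho_0=k/\omega_0$. We have $\rho_0\lesssim\sqrt\sigma$, $\rho_0^2\lesssim\omega_0$ and $\rho_0\sqrt\sigma\asymp\omega_0$. So $\rho_0M\lesssim\rho_0(\sqrt\mu+\sqrt\sigma)\lesssim\mu$, and $\rho\lesssim M$ if $r=3$.
\end{proof}

In particular
\begin{equation}\label{eq:low}
k\lt^{r-1}\lesssim\ve\mu,\qquad k^{2/3}\lt^{r-1}\lesssim\mu .
\end{equation}

\begin{lem}\label{lem:symb}
On the box,
\begin{gather*}
p\in S(\mu^2/M),\qquad p_\tau,\ \nabla_zp\in S(\mu),\qquad\nabla^2_{z,\tau}p\in S(M),\\
p_t\in S\big(\mu^2/(\omega M)\big),\qquad\ve\in S(\ve),\qquad\mu^2\in S(\mu^2).
\end{gather*}
\end{lem}

\begin{proof}
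The functions themselves are bounded as claimed by Lemmas \ref{lem:der} and \ref{lem:size}, except that $M|p|\lesssim\mu^2$ must be checked. This is clear for $r=2$. For $r=3$ let $x_1\le x_2\le x_3$ be the numbers $|\tau-\tau_j|$. Then $M\asymp x_3+\ve$, and
\[
M|p|\lesssim(x_1x_3)(x_2x_3)+(x_1x_2)(\ve x_3)\lesssim\mu^2 .
\]

A function $A$ with $|A|\lesssim\fm$ lies in $S(\fm)$ once $\lambda\dif_tA$, $\sqrt k\,\nabla_zA$ and $\rho\dif_\tau A$ do. Any derivative of $p$ involving $t$ or $z$ is a polynomial of degree at most $r-2$ in $\tau$ with bounded coefficients. It lies in $S(1+M)$, and its $\tau$-derivative lies in $S(1)$. Lemma \ref{lem:size} now gives successively:
\begin{itemize}
\item $\nabla^2_{z,\tau}p\in S(M)$, since $\rho+\sqrt k(1+M)\lesssim M$ if $r=3$, the case $r=2$ being trivial;
\item $p_\tau,\nabla_zp\in S(\mu)$, since $\rho M+\lambda(1+M)\lesssim\mu$;
\item $p_t\in S(\mu^2/(\omega M))$, since $\rho+\sqrt k(1+M)\lesssim\mu/M$ and $\omega\lesssim\mu$;
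\item $p\in S(\mu^2/M)$, since $\rho\lesssim\mu/M$ and $\lambda\lesssim\omega$.
\end{itemize}
Next, $\nabla\sigma,\nabla\psi_j\in S(\sqrt\sigma)$ and $\sqrt{k\sigma}\lesssim\omega_0$. Hence $\sigma$, $\omega_0$, $\omega_j$, $\ve$ and $M^2$ each lie in the class they define. Thus $\mu^2=p_\tau^2-pp_{\tau\tau}+\ve^2M^2\in S(\mu^2)$.
\end{proof}

\subsection{Extension and admissibility}

Fix a smooth $\varsigma$ with $\varsigma(s)=s$ for $|s|\le1$, $|\varsigma|\le2$ and $0\le\varsigma'\le1$. Put $R(z)=(\eta\,\varsigma(z_i/\eta))_i$. We extend $g$ and all functions from the box to $\R^{2d+2}$ by substituting $R(z)$ for $z$. For $t$ we substitute a similar function at scale $T$, equal to $t$ on $[T/3,3T]$ and with values in $[T/4,4T]$.

Pointwise inequalities are unaffected. So are symbol estimates, because $\sqrt k/\eta=o(1)$. A first derivative of an extension is the extension of that derivative, multiplied by a factor in $S(1)$ such as $\varsigma'(z_i/\eta)$.

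\begin{lem}\label{lem:adm}
The metric $g$ is slowly varying and temperate, and $\omega$, $\ve$, $M$, $\mu$, $\lt$ are admissible weights for it, uniformly in all parameters. The weight $W$ is admissible with constants $C_\nu$.
\end{lem}

\begin{proof}
For two points $A,A'$ of the box put $G=1+g_A(A'-A)$. Since the substitutions do not increase distances, it suffices to bound each ratio $\fm(A')/\fm(A)$ by a constant times a power of $G$.

We have $\sigma(z')\lesssim\sigma(z)(1+|z-z'|^2/k)$, and the same with $z,z'$ exchanged. This settles $\lambda$, $\rho$ and $g$, and shows that the required bound is symmetric in $A,A'$. The increment of $t-\psi_j$ is $O(\omega_0G)$, which settles $\omega_j$, $\omega$, $\ve$, $\lt$ and $M$.

For $\mu$, expand $B_0$ by Taylor's formula, exactly in $\tau$ and to third order in $(t,z)$. The terms are $O(\mu^2G^C)$ by Lemma \ref{lem:symb}. The remainder is $O(k^2\lt G^C)$, which obeys the same bound by \eqref{eq:low}.

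As for $W$, we have $\phi_j^+\asymp\omega_j$ where $t\ge\psi_j$, and $\phi_j^+\asymp\omega_0^2/\omega_j$ where $t\le\psi_j$. If $t-\psi_j$ changes sign between $A$ and $A'$, it is $O(\omega_0G)$ at both points. The ratio of the two values of $h^{N|z-\bar z|^2}$ is bounded if $|z-z'|\le h^{1/4}$. Otherwise it is at most $h^{-C_\nu}$, while $G\ge h^{-1/2}/\nu$.
\end{proof}

Let $A^w$ denote the Weyl quantization with parameter $h$, and $\#$ its product. Since $\lambda\rho=k$, the Planck function of $g$ is $h/k=1/\nu$. We use the following facts; see \cite[\S\S18.4--18.6]{Ho}, \cite{BC} and \cite[Chapter 2]{Le}. All bounds in them depend only on the constants of admissibility and on finitely many seminorms.

\smallskip
(a) Let $\#_s$, $|s|\le1$, be the product with $sh$ in place of $h$. Thus $A\#_0B=AB$ and $A\#_{-1}B=B\#A$. It maps $S(\fm)\times S(\fm')$ to $S(\fm\fm')$ uniformly in $s$, and
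\begin{equation}\label{eq:moyal}
\frac d{ds}A\#_sB=\frac h{2i}\big(\dif_{(\tau,\xi)}A\,\#_s\,\dif_{(t,x)}B-\dif_{(t,x)}A\,\#_s\,\dif_{(\tau,\xi)}B\big),
\end{equation}
where conjugate variables are paired and summed. So $A\#B-AB$ is estimated by the weights of the terms of $h\{A,B\}$. In particular it lies in $S(\fm\fm'/\nu)$.

(b) There are Sobolev norms $\|\cdot\|_\fm$, with $\|\cdot\|_1$ equivalent to the $L^2$ norm $\|\cdot\|$. They satisfy $\|A^wu\|_{\fm'}\lesssim\|u\|_{\fm\fm'}$ for $A\in S(\fm)$, and $|(A^wu,u)|\lesssim\|u\|_\fm^2$ for $A\in S(\fm^2)$.

\smallskip
The operators that we apply to functions supported in $T/2<t<2T$ are local in $t$. For such functions the extension in $t$ is immaterial, and identities between symbols need only be checked for $T/3\le t\le3T$.

\subsection{Derivatives of $W$}

The seminorms of $W$ grow with $\nu$, so the gain $1/\nu$ is of no use in products with $W$. Instead we use that $W$ varies essentially only with $t$ and $z_1$. Write $A\in S^\flat(\fm)$ if $A\in S(\fm)$ is independent of $\tau$ and
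\[
\sqrt k\,\dif_{z_i}A\in o(1)S(\fm)\qquad\text{for }i\ge2 .
\]
A Poisson bracket never pairs $\dif_{z_1}$ with itself. Hence \eqref{eq:moyal} gives
\begin{equation}\label{eq:flat}
A\#B-AB\in o(1)S(\fm\fm')\qquad\text{for }A\in C_\nu S^\flat(\fm),\ B\in C_\nu S^\flat(\fm').
\end{equation}

Define constant coefficient operators $\cX=(\cX_z,\cX_\tau)$ by $\cX_\tau A=h\dif_tA$ and $\cX_zA=-hH_A$, where $H_A$ is the Hamilton field in $z$. Let $X=\cX\log W$, so that $X_\tau=\ve-h\gamma$.

\begin{lem}\label{lem:X}
We have $W^{\pm1}\in C_\nu S^\flat(W^{\pm1})$ and
\[
X\in S^\flat(\ve),\qquad\nabla_{t,z}X\in S^\flat(\ve/\omega),\qquad\dif_t^2X_\tau\in S^\flat(\ve/\omega^2).
\]
Modulo $o(1)S(\ve)$, the vector $R'X_z$ is zero in case {\rm(R)}, lies in $S(\sqrt\sigma\,\ve)$ in case {\rm(T)}, and equals $\theta\ve Y$ in case {\rm(D)}. Here $0\le\theta\le1$, $\theta\in S(1)$ and $\nabla_{t,z}(\theta\ve)\in S(\ve/\omega)$.
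\end{lem}

\begin{proof}
For $i\ge2$ we have $\dif_{z_i}\psi_j=o(\sigma^{1/4})$. If $\sigma(\bar z)$ does not tend to $0$ with $h$, this holds because $\dif_{z_i}\psi_j(\bar z)=0$. Otherwise $\sigma=o(1)$, and it follows from $|\nabla\psi|\lesssim\sqrt\sigma$. Also $k/\sigma\le k^{1/3}$. Hence
\[
\sigma\in S^\flat(\sigma),\qquad t-\psi_j,\ \omega_j\in S^\flat(\omega_j),\qquad\nabla\sigma,\ \nabla\psi_j,\ \nabla_z\omega_j\in S^\flat(\sqrt\sigma).
\]
On the box, differentiation gives
\[
\nabla_z\log\phi_j^+=\frac{E_j-\nabla\psi_j}{\omega_j},\qquad E_j=\frac{\phi_j^-\nabla\sigma}{4\sigma}.
\]
Here $E_j=0$ unless $r=3$. For $r=3$ we have
\[
0\le\phi_j^-\le\omega_0+2|\psi|\lesssim\sigma,\qquad\dif_t\phi_j^-=-\phi_j^-/\omega_j,\qquad\nabla_z\phi_j^-\in S^\flat(\sqrt\sigma).
\]
So $E_j\in S^\flat(\sqrt\sigma)$, $\dif_tE_j=-E_j/\omega_j$ and $\nabla_zE_j\in S^\flat(1)$. Moreover $\sqrt k\,E_j/\omega_j\in o(1)S(1)$, because $\phi_j^-\in S(\omega_j)$.

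The factor $h^{N|z-\bar z|^2}$ contributes $O(\eta h\gamma)=o(\ve)$ to $X_z$, and $O(h\gamma)$ to $\nabla_zX_z$. Its logarithmic gradient is $o(k^{-1/2})$. Second derivatives of $\psi_j$ and of $R$ contribute $O((C_\nu+1/\eta)\ve)$ to $\nabla_zX$. This is $o(\ve/\omega)$ because $\omega\lesssim\eta^2$. All the asserted symbol classes follow.

In case (D) we have $\nabla\psi_j=\nabla\psi_j(\bar z)+o(1)$. The choice of $z_1,z_2$ and the chain rule then give the last assertion, with
\[
\theta\ve=\varsigma'(z_1/\eta)\,\varsigma'(z_2/\eta)\sum_jk/\omega_j.\qedhere
\]
\end{proof}

\section{Weighted estimates}\label{sec:est}

In this section $P=(p+hq)^w$. Here $q$ is a polynomial of degree less than $r$ in $\tau$, whose coefficients are smooth, uniformly bounded with all derivatives, and have a limit as $h\to0$. Both $p$ and $q$ are extended by $R$. Let $\bar q$ be the limit of $q$ at the singular point $(0,\bar z,\bar\tau)$, and $\bar q=0$ if there is none. We assume
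\begin{equation}\label{eq:nu}
|\bar q|\le\nu e/7 .
\end{equation}
Put $P_\gamma=e^{\gamma t}Pe^{-\gamma t}$. Its symbol is $p^\gamma+hq^\gamma$, where $A^\gamma(\tau)=A(\tau+ih\gamma)$. We shall compare $P_\gamma$ with $P_\ve=(p_\ve+h\bar q)^w$, where
\[
p_\ve=\begin{cases}p(\tau+i\ve)&\text{in cases (T), (R)},\\
p(\tau+i\ve)-i\theta\ve\,Ya+\kappa\theta^2\ve^2&\text{in case (D)}.\end{cases}
\]

\subsection{Lower bound for $P_\ve$}

\begin{lem}\label{lem:pos}
Write $|p_\ve|^2-p^2=\ve^2B$. Then $B\asymp\mu^2$. If $c_*$ is small, $\ve^2B\ge(ke)^2/37$.
\end{lem}

\begin{proof}
In cases (T) and (R), $B=\mu^2$. In case (D) put $c_\theta=1-\kappa\theta^2\ge1-\kappa$. Completing the square in $\tau$ gives
\begin{align*}
B&=(2\tau-\theta Ya)^2-2c_\theta(\tau^2-a)+c_\theta^2\ve^2\\
&=2(1+\kappa\theta^2)\Big(\tau-\frac{\theta Ya}{1+\kappa\theta^2}\Big)^2+c_\theta\Big(2a-\frac{\theta^2(Ya)^2}{1+\kappa\theta^2}\Big)+c_\theta^2\ve^2 .
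\end{align*}
Since $\theta^2/(1+\kappa\theta^2)\le1/(1+\kappa)$, \eqref{eq:double} shows that $B\ge e^2\Psi^2/4$. It also shows that $B$ dominates $(Ya)^2$, hence $a$ and $\tau^2$. So $B\asymp\mu^2$.

In all cases, then, $\sqrt B\ge(e/6)\min\{t,\Psi\}$. If $t\le\Psi$, use $\ve\ge k/t$. If $10\omega_0\le\Psi<t$, use $\ve^2\ge k^2/(1.01\,\Psi^2)$. If $\Psi<10\omega_0$, then $\ve\ge k/(11\omega_0)$, and
\[
\ve^2B\gtrsim\ve^4\sigma\ge k^2/(11c_*)^4
\]
with a constant independent of $c_*$.
\end{proof}

We fix $c_*$ accordingly.

\begin{prop}\label{pro:model}
If $\nu$ exceeds a constant depending only on $p$, then $\|v\|_{\ve\mu}\lesssim\|P_\ve v\|$.
\end{prop}

\begin{proof}
Put $\tilde p=p_\ve-p$. By Lemmas \ref{lem:symb} and \ref{lem:X},
\[
\tilde p\in S(\ve\mu),\qquad{\rm Re}\,\tilde p\in S(\ve^2M),\qquad\dif_\tau\tilde p\in S(\ve M),\qquad\nabla_{t,z}\tilde p\in S(\ve\mu/\omega).
\]
Each of the products $p_\tau\dif_t\tilde p$, $\nabla_zp\,\nabla_z\tilde p$ and $p_t\dif_\tau\tilde p$ therefore has weight $\ve\mu^2/\omega$. Since $h/\omega\le\ve/\nu$, \eqref{eq:moyal} gives
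\[
\bar p_\ve\#p_\ve-p\#p=\bar{\tilde p}\#\tilde p+p\#\tilde p+\bar{\tilde p}\#p\in\ve^2B+S(\ve^2\mu^2/\nu).
\]
By Lemma \ref{lem:pos}, the symbol $A=\ve^2B-(ke/7)^2\in S(\ve^2\mu^2)$ satisfies $A\gtrsim\ve^2\mu^2$. We have $A-\sqrt A\#\sqrt A\in S(\ve^2\mu^2/\nu)$ and $A^{-1/2}\#\sqrt A-1\in S(1/\nu)$. So for large $\nu$ we get $\|v\|_{\ve\mu}\lesssim\|(\sqrt A)^wv\|$. Dropping the nonnegative term $\|p^wv\|^2$, we obtain
\[
\|p_\ve^wv\|^2\ge(ke/7)^2\|v\|^2+c\|v\|_{\ve\mu}^2 .
\]
The assertion follows, since $h|\bar q|\le ke/7$ and $k\|v\|\lesssim\|v\|_{\ve\mu}$.
\end{proof}

\subsection{Conjugation by $W$}

Let $\sigma_0=\sup\sqrt\sigma$ in case (T), and $\sigma_0=0$ otherwise.

\begin{prop}\label{pro:conj}
For $u\in C_0^\infty((T/2,2T);{\mathcal S}(\R^d))$ we have $\|u\|_{\ve\mu W}\le C_\nu\|W^wu\|_{\ve\mu}$ and
\[
\|W^wP_\gamma u-P_\ve W^wu\|\lesssim\big(\nu^{-1}+\sigma_0+o(1)\big)\|W^wu\|_{\ve\mu}.
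\]
\end{prop}

\begin{proof}
By \eqref{eq:flat}, $W^{-1}\#W-1\in o(1)S(1)$, which gives the first inequality. Consequently symbols in $o(1)S(\ve\mu W)$ are acceptable errors in the second. We call them negligible.

Taylor's formula for $W\#_sA$ at $s=-1$, together with \eqref{eq:moyal}, reads
\begin{equation}\label{eq:taylor}
W\#A=\sum_{|\alpha|<K}\frac{i^{|\alpha|}}{\alpha!}\,\dif^\alpha A\,\#\,\cX^\alpha W+\text{remainder}.
\end{equation}
Here $\alpha$ is a multi-index in $(z,\tau)$. The remainder is an integral in $s$ of terms $\dif^\alpha A\,\#_s\,\cX^\alpha W$ with $|\alpha|=K$. If $\alpha$ has order $j$ in $z$ and order $l\le1$ in $\tau$, then $\cX^\alpha W\in C_\nu S(h^{j/2}\ve^lW)$.

\smallskip
\emph{The principal part.} Take $A=p^\gamma$ and $K=4$. As $h\gamma\le\ve$, the derivatives $\dif^\alpha p^\gamma$ in $(z,\tau)$ lie in the same classes as $\dif^\alpha p$. If $j\ge1$, then $\dif^\alpha p=0$ unless $l\le r-2$. So by \eqref{eq:low} all terms with $|\alpha|\ge3$ are negligible, except the one with $\dif_\tau^3$. When $j=2$ the chain rule produces a term containing $R''$. It lies in $C_\nu S(h\mu W/\eta)$ and is negligible, because $h\lesssim\eta^2\ve$.

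For the remaining $\alpha\ne0$ write $\cX^\alpha W=\Gamma_\alpha W$. Lemma \ref{lem:X} and $h/\omega\le\ve/\nu$ give
\[
\Gamma_\alpha\in S^\flat(\ve^{|\alpha|}),\qquad\Gamma_\alpha-X^\alpha\in S(\ve^{|\alpha|}/\nu).
\]
We also have $\dif^\alpha p^\gamma\in S(\ve^{1-|\alpha|}\mu)$. By \eqref{eq:flat} we may therefore replace $\Gamma_\alpha W$ by $\Gamma_\alpha\#W$, at the cost of a negligible error. Thus, up to negligible terms, $W\#p^\gamma=\hat p\,\#W$, where modulo $S(\ve\mu/\nu)$
\[
\hat p=p(\tau+i\ve)+iX'\cdot(\nabla_zp)^\gamma-X_\tau X'\cdot\nabla_zp_\tau-\tfrac12(\nabla_z^2p)^\gamma(X',X').
\]
Here $X'=R'X_z$, and the derivatives of $p$ are evaluated at $R(z)$. In case (D) we have $\nabla_zp_\tau=0$ and $Y^2a/2-\kappa\in o(1)S(1)$. So in every case Lemma \ref{lem:X} shows that
\[
\hat p-p_\ve\in\big(\nu^{-1}+\sigma_0+o(1)\big)S(\ve\mu).
\]

\emph{The lower order part.} By \eqref{eq:taylor} with $K=1$ and by \eqref{eq:low}, the symbol $W\#hq^\gamma-hq^\gamma\#W$ is negligible. It remains to prove that $h(q^\gamma-\bar q)\in o(1)S(\ve\mu)$.

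Fix a small $\eta'>0$. On the set $|\tau-\bar\tau|+\ve\le\eta'$ we have $\rho\lesssim\eta'+o(1)$. There $q^\gamma-\bar q$ and its $g$-derivatives are at most $C_\nu\eta'+o(1)$, while $h\lesssim\ve\mu$.

Off this set (or everywhere, if there is no singular point) we have $\mu\ge c(\eta')\sqrt t$, by Lemma \ref{lem:reg} and the definition of $\mu$. There $q^\gamma-\bar q$ and its $g$-derivatives are at most $C_\nu\lt^{r-1}$, while
\[
h\lt^{r-1}\lesssim t\ve(1+\mu)\le C(\eta')\sqrt t\,\ve\mu=o(\ve\mu).
\]
As $\eta'$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Conclusion}

Take a dyadic partition of unity $\chi_T(t)=\chi(t/T)$ on $t>0$, with $0\le\chi\in C_0^\infty(1/2,2)$. Norms of functions multiplied by $\chi_T$ refer to the metric attached to $T$.

\begin{prop}\label{pro:main}
One can choose $\nu_0$ and $V^0$, depending only on $p$, so that the following holds. Let $\nu\ge\nu_0$, assume \eqref{eq:nu}, and let $\eta$ and then $h$ be small. Then for $u\in C_0^\infty((0,1/N);{\mathcal S}(\R^d))$,
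\[
\sum_T\|\chi_Tu\|^2_{\ve\mu W}\le C_\nu\|W^wP_\gamma u\|^2 .
\]
\end{prop}

\begin{proof}
Put $v=W^wu$ and $[v]^2=\sum_T\|\chi_Tv\|_{\ve\mu}^2$. Note that $W^w$ commutes with $\chi_T$. Since $\dif_\tau p_\ve\in S(\mu)$, the commutator $[P_\ve,\chi_T]$ has its symbol in $S(h\mu/T)\subset S(\ve\mu/\nu)$. This holds on the box of $T$ and on the two adjacent boxes. Apply Proposition \ref{pro:model} to each $\chi_Tv$, square and sum. We get
\[
[v]\lesssim\|P_\ve v\|+\nu^{-1}[v].
\]
Proposition \ref{pro:conj} applied to each $\chi_Tu$ gives errors whose supports in $t$ have bounded overlap. Hence
\[
[v]\lesssim\|W^wP_\gamma u\|+\big(\nu^{-1}+\sigma_0+o(1)\big)[v].
\]
The constant depends only on $p$ and does not grow when $V^0$ shrinks. So the last term is absorbed if $\nu_0$ is large and $V^0$ is small. The first inequality of Proposition \ref{pro:conj} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

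From now on $\nu$ and $n$ are fixed. Constants may depend on all data other than $h$ and $\gamma$. Put
\[
\cD=hD_t,\qquad L=2\nu+4,\qquad w=t^{n+1/2}e^{\gamma t},
\]
where now $\gamma\ge0$ is arbitrary.

\subsection{Microlocal estimate}\label{sec:micro}

Let $P=(p+hq)^w$ be as in Section \ref{sec:est}, except that its coefficients are now any fixed extensions, bounded with all derivatives, from a neighborhood of $(0,z^0)$.

\begin{prop}\label{pro:micro}
Assume $\nu\ge\nu_0$ and \eqref{eq:nu}. Let $\chi_1\in C_0^\infty(\R^{2d})$ equal $1$ near $\bar z$. There are $\delta>0$ and a neighborhood $V$ of $\bar z$ such that, for $\chi_0\in C_0^\infty(V)$, small $h$ and $u\in C_0^\infty((0,\delta);{\mathcal S}(\R^d))$,
\begin{equation}\label{eq:micro}
\sum_{j<r}\|t^{-1}w\cD^j\chi_0^wu\|\le Ch^{-L}\|w\chi_1^wPu\|+Ch\sum_{j\le r}\|w\cD^ju\| .
\end{equation}
\end{prop}

\begin{proof}
Fix $\eta$ so small that Proposition \ref{pro:main} applies and $\chi_1=1$ for $|z-\bar z|\le\eta$. Take $\delta=1/N$ and $V=\{N|z-\bar z|^2<1\}$. Let $\chi_2(z)$ be supported in $|z-\bar z|<\eta$ and equal to $1$ for $|z-\bar z|\le\eta/2$.

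Apply Proposition \ref{pro:main} to $e^{\gamma't}\chi_2^wu$, with $\gamma'=\gamma+N\log(1/h)$ in place of $\gamma$. Note that $e^{\gamma t}\le e^{\gamma't}\le h^{-1}e^{\gamma t}$. Modulo $O(h^\infty)$, the operator extended by $R$ sends $\chi_2^wu$ to
\[
\chi_2^w\chi_1^wPu+[P,\chi_2^w]u .
\]
We have $W\le Ct^{n+1/2}$ everywhere. On ${\rm supp}\,d\chi_2$, which carries the symbol of the commutator modulo $O(h^\infty)$, we have
\[
W\le Ct^{n+1/2}h^{N\eta^2/4}=Ct^{n+1/2}h^{2\nu+5}.
\]
So the square root of the right-hand side in Proposition \ref{pro:main} is at most
\[
Ch^{-1}\|w\chi_1^wPu\|+Ch^{2\nu+4}\sum_{j\le r}\|w\cD^ju\| .
\]

Next, $\phi_j^+\ge c\,\omega_0^2$, so $\prod_j\phi_j^+\ge ch^2$ in all three cases. Thus $W\ge ct^{n+1/2}h^{2\nu+1}$ on $V$. Also $\ve\mu\ge ch^2t^{-1}\lt^{r-1}$ by \eqref{eq:low}. For $j<r$ the operator $t^{n-1/2}(\cD+ih\gamma')^j\chi_0^w$ therefore has its symbol in $S(h^{-2\nu-3}\ve\mu W)$ on each box. Since $\chi_0^w\chi_2^w=\chi_0^w+O(h^\infty)$, we obtain \eqref{eq:micro}.
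\end{proof}

We now remove the assumption that the roots have sum zero. Let $\vartheta(t,z)$ be their mean, cut off to compact support. Let $E(t)$ be the unitary solution of $\cD E=\vartheta^wE$, $E(0)=1$, and let $\Phi_t$ be the associated Hamilton flow. Then $E^*(\cD-\vartheta^w)E=\cD$. By Egorov's theorem \cite[Chapter 11]{Zw}, $E^*A^wE$ has symbol $A\circ\Phi_t+O(h)$, supported modulo $O(h^\infty)$ in $\Phi_t^{-1}({\rm supp}\,A)$.

So $E^*PE$ has the form assumed above. Its principal symbol is the transform of $p$ by a canonical transformation that fixes $t$ and is the identity in $z$ at $t=0$. Hence $e$ is unchanged, and $\bar q$ changes by an amount bounded in terms of $p$ alone. Since $\Phi_0$ is the identity, \eqref{eq:micro} for $E^*PE$ implies \eqref{eq:micro} for $P$, with slightly smaller $V$ and $\delta$.

\subsection{A priori estimate}

Let $P$ and $p$ be the original operator and its principal symbol. We cut off the coefficients outside a neighborhood of the origin. In the rest of the paper $\|\cdot\|_{(s)}$ is the norm of $L^2(\R_t;H^s(\R^d))$.

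\begin{prop}\label{pro:apriori}
There is a constant $C_0$, depending only on $p$, with the following property. For $\nu=7\beta+C_0$ and $n\ge\nu+m$ there are $\delta>0$ and a neighborhood $U$ of $0$ such that, for every $s\in\R$, $\gamma\ge\gamma_s$ and $v\in C_0^\infty((0,\delta)\times U)$,
\[
{\mathcal E}_s:=\sum_{j<m}\|t^{-1}wD_t^jv\|_{(s-j)}\le C_s\|wP^*v\|_{(s+L-m)} .
\]
\end{prop}

\begin{proof}
The Weyl symbol of $h^mP^*$ is $p+h\overline{P_{sub}}+O(h^2)$. Near $(0,z^0)$, $z^0\in Z$, let $p=\prod p_i$ be the factorization of Section \ref{sec:psi}, with $r_i=\deg p_i$. Since $p_i$ and $p/p_i$ are coprime, every polynomial of degree less than $m$ is uniquely $p_iA+(p/p_i)B$ with $\deg A<m-r_i$ and $\deg B<r_i$. Solving such an equation at each order in $h$, we obtain for each $i$
\[
h^mP^*=P_iQ_i+O(h^\infty)\quad\text{microlocally near }z^0\text{, for small }t.
\]
Here $P_i$ and $Q_i$ are monic polynomials in $\cD$, with symbols $p_i+hq_i$ and $p/p_i+O(h)$.

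At a singular point of $p_i$ we have $F_p=(p/p_i)F_{p_i}$ and $\overline{P_{sub}}=(p/p_i)q_i$ in the limit $h\to0$. After the reduction by $E$, each factor therefore satisfies $|\bar q|\le\beta e+C(p)$. Cover $Z$ by finitely many neighborhoods $V^0$, depending only on $p$. Since $e\asymp1$, we can choose $C_0$ so that $\nu\ge\nu_0$ and \eqref{eq:nu} hold for all $\bar z\in Z$ and all factors. Now cover $Z$ by finitely many of the neighborhoods $V$ of Proposition \ref{pro:micro}, each valid for all the factors. This determines $\delta$ and $U$.

Let $\varphi(\xi)$ be a Littlewood--Paley function supported in $1/2<|\xi|<2$. Let $\tilde\varphi\in C_0^\infty(\R^d\setminus0)$ equal $1$ for $1/3\le|\xi|\le3$, and take the $\chi_1$ supported in that region. Choose the $\chi_0$ with sum $\varphi(\xi)$ for $x$ near $\overline U$. Apply \eqref{eq:micro} for $P_i$ to $Q_iv_h$, where $v_h=\tilde\varphi(hD_x)v$.

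The polynomials $\tau^lp/p_i$, $l<r_i$, form a basis of the polynomials of degree less than $m$. So for $j<m$ the operator $\cD^j\chi_0^w$ is a combination of the $\cD^l\chi_0^wQ_i$ with bounded operators as coefficients, up to $h$ times an operator of degree less than $m$. Summing over the $\chi_0$, we get
\begin{multline*}
\sum_{j<m}\|t^{-1}w\cD^j\varphi(hD_x)v\|\le Ch^{m-L}\|w\tilde\varphi(hD_x)P^*v\|\\
+Ch\sum_{j<m}\|t^{-1}w\cD^jv_h\|+Ch\|w\cD^mv_h\|+\cdots.
\end{multline*}
The dots stand for $O(h^K)$ times the norms $\|t^{-1}wD_t^jv\|_{(-K)}$, $j<m$, and $\|wD_t^mv\|_{(-K)}$, with $K$ arbitrary. Multiply by $h^{-s}$, square, and sum over small dyadic $h$. Express $D_t^mv$ by means of $P^*v$, and bound the low frequencies by ${\mathcal E}_{s-1}$. This gives
\[
{\mathcal E}_s\le C_s\|wP^*v\|_{(s+L-m)}+C_s{\mathcal E}_{s-1}.
\]

The vector ${\bf v}=(\langle D_x\rangle^{-j}D_t^jv)_{j<m}$ satisfies $D_t{\bf v}=A{\bf v}+{\bf f}$. Here $A$ has order one and ${\bf f}=(0,\dots,0,\langle D_x\rangle^{1-m}P^*v)$. For $JG(t)=\int_t^\delta G$, the inequalities of Hardy and Young give
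\[
\|t^{-1}wJG\|\le n^{-1}\|wG\|,\qquad\|t^{-1}wJG\|\le\gamma^{-1}\|t^{-1}wG\| .
\]
Use the first for ${\bf f}$ and the second for $A{\bf v}$. Then
\[
{\mathcal E}_{s-1}\le C_s\|wP^*v\|_{(s-m)}+C_s\gamma^{-1}{\mathcal E}_s,
\]
and it remains to take $\gamma$ large.
\end{proof}

\begin{remark}\label{rem:var}\rm
Two variants will be needed for Theorem \ref{thm:bis}.

(i) One may replace $w(t)$ by $w(t-t_0)$, $t^{-1}$ by $(t-t_0)^{-1}$, and $(0,\delta)$ by $(t_0,\delta)$, uniformly in $0\le t_0<\delta$. To see this, use $t-t_0$ in the first factor of $W$, in $\omega$ and in the dyadic partition, leaving $p$ and $t-\psi_j$ as they are. The inequalities of Section \ref{sec:psi} are only weakened by this change.

(ii) One may replace $w$ by $t^{-n+1/2}e^{-\gamma t}$. To see this, change the signs of $n$, of $\gamma$ and of the exponent $\nu$ in $W$. Then $\ve$, with $n-1/2$ in place of $n+1/2$, enters with the opposite sign, so $p_\ve$ becomes its complex conjugate. The ratios of the bounds for $W$ in Proposition \ref{pro:micro} are unchanged, and $J$ becomes $\int_0^t$.

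Both variants apply to $P$ as well as to $P^*$.
\end{remark}

\subsection{Local existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{pro:apriori}, with $-s$ in place of $s$, gives
\[
|(f,v)|\le C\|t^{-n+1/2}f\|_{(s)}\|t^{n+1/2}P^*v\|_{(-s+L-m)},\qquad v\in C_0^\infty((0,\delta)\times U).
\]
By the Hahn--Banach theorem there is $u$ with $Pu=f$ in $(0,\delta)\times U$ and
\[
\|t^{-n-1/2}u\|_{(s+m-L)}\le C\|t^{-n+1/2}f\|_{(s)} .
\]
Extend $u$ and $f$ by zero to $t<0$. Cutting off at $t\sim\epsilon$ produces an error $O(\epsilon^{n+1-m})$ in the sense of distributions, so the equation persists across $t=0$.

Write $P=D_t^m+\sum_{i<m}D_t^iA_i$, with differential operators $A_i$ in $x$ of order at most $m-i$. With $D_t^{-1}=i\int_0^t$ we have, over $U$,
\begin{equation}\label{eq:int}
D_t^ju=D_t^{j-m}f-\sum_{i<m}D_t^{i+j-m}A_iu,\qquad0\le j<m .
\end{equation}
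By Hardy's inequality each factor $D_t^{-1}$ gains one power of $t$. Induction on $j$ now gives
\[
t^{-n-1/2}D_t^ju\in L^2\big((0,\delta);H_{loc}^{s+m-j-(L+m-1)}(U)\big),\qquad0\le j<m .
\]
Multiply $u$ by a cutoff in $x$ and shrink $U$. Since $L+m-1=14\beta+2C_0+m+3$, the theorem holds with $C^*=C_0+m+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bis}]
Let $\Omega=\{t>0,\ t+|x|^2<c\}$ with $c$ small.

\smallskip
\emph{Step 1. A distribution solution of $Pu=0$ in $\Omega$ that vanishes for $t<t_0$, where $t_0>0$, is zero.}

Otherwise $t+|x|^2$ attains a minimum $c_1$ on ${\rm supp}\,u$, at some point $(t_1,x_1)$. Take $t'=t+|x|^2-c_1+|x-x_1|^2$ as a new time variable. Then $t'\ge|x-x_1|^2$ on ${\rm supp}\,u$.

Near $(t_1,x_1)$ the covector $dt'$ is close to $dt$. So $p$ is hyperbolic with respect to $dt'$, by G\aa rding's theorem on the hyperbolicity cone \cite[\S8.7]{Ho}. Its singular points there are effectively hyperbolic, because that condition is open and invariant. Hence Remark \ref{rem:var}(ii) applies to $P$ in the new coordinates.

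Let $\chi(t')$ equal $1$ for $t'\le\delta_1$ and vanish for $t'\ge2\delta_1$, with $\delta_1$ small. The surfaces $t'={\rm const}$ are noncharacteristic. So any fixed number of $t'$-derivatives of $\chi u$ are continuous with values in $H^s$, if $s$ is sufficiently negative \cite[Theorem B.2.9]{Ho}. They vanish for $t'\le0$. By regularization the estimate therefore applies to $\chi u$. Since $P\chi u$ is supported in $t'\ge\delta_1$, letting $\gamma\to\infty$ gives $u=0$ for $t'<\delta_1$. This is a contradiction.

\smallskip
\emph{Step 2. If $Pu=0$ in $(0,c)\times\{|x|^2<2c\}$ and $t^{-n-1/2}u\in L^2H_{loc}^s$ there for some $s$, then $u=0$ in $\Omega$.}

Iterating \eqref{eq:int} gives $t^{-n-m}D_t^ju\in L^2H^{s'}_{loc}$ for $j<m$ and some $s'$. Let $\chi(t)=0$ for $t\le1$ and $\chi(t)=1$ for $t\ge2$. Put $u_\epsilon=\chi(t/\epsilon)u$, and let $f_\epsilon$ be $Pu_\epsilon$ cut off in $x$ outside $|x|^2\le c$. Then $f_\epsilon$ is supported in $\epsilon\le t\le2\epsilon$, and
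\[
\|(t-\epsilon/2)^{-n+1/2}f_\epsilon\|_{(s'-m)}\to0\qquad(\epsilon\to0).
\]
By Remark \ref{rem:var}(i) and the proof of Theorem \ref{thm:main}, there are solutions of $Pv_\epsilon=f_\epsilon$ that vanish for $t<\epsilon/2$ and tend to $0$ as distributions. By Step 1, $u_\epsilon=v_\epsilon$ in $\Omega$. Hence $u=0$ in $\Omega$.

\smallskip
A smooth solution with zero data is flat at $t=0$, so Step 2 gives the uniqueness. For existence, Borel's lemma reduces \eqref{eq:CP} to $Pu=f$ with $f$ smooth, compactly supported and flat at $t=0$. Theorem \ref{thm:main} provides a solution for each $s$, and by Step 2 these all agree in $\Omega$. Their common extension by zero to $t<0$ solves $Pu=f$ near the origin and is smooth in $x$. By the equation it is also smooth in $t$.
\end{proof}

\end{document}
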